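\documentclass{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\arsinh}{arsinh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The discrepancy of Hecke--Maass cusp forms in square mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the conjecture of Luo--Sarnak on the discrepancy in quantum unique ergodicity for $\PSL_2(\ZZ)$ is true in square mean, and that its exponent is optimal. Moreover, almost all Hecke--Maass cusp forms equidistribute in every ball down to the scale previously reached under the Lindel\"of hypothesis.
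\end{abstract}

\subjclass[2020]{Primary 11F72; Secondary 11F30, 58J51}

\keywords{Quantum unique ergodicity, discrepancy, shifted convolution sums}

\maketitle

\section{Introduction}

This paper determines, in square mean over the spectrum, how fast the mass of a Hecke--Maass cusp form spreads out over the modular surface. Let $\Gamma:=\PSL_2(\ZZ)$, and equip $X:=\Gamma\bs\cH$ with the measure $d\mu:=dx\,dy/y^2$ of total mass $\pi/3$. Let $u_j$ run through an orthonormal basis of Hecke--Maass cusp forms, with Laplace eigenvalues $1/4+t_j^2$ and $t_j>0$. There are asymptotically $T^2/12$ forms with $t_j\leq T$. We put
\[\Delta_j(\psi):=\int_X\psi\left(|u_j|^2-\frac3\pi\right)d\mu,\qquad D_j:=\sup_B|\Delta_j(1_B)|,\]
where $B$ ranges over the injective geodesic balls of $X$. By the work of Lindenstrauss~\cite{Li} and Soundararajan~\cite{So}, $\Delta_j(\psi)$ tends to zero for every bounded continuous $\psi$. Logarithmic rates were obtained recently by Huang, Thorner and Zenz (see \cite{Ze} and the introduction of \cite{WaWaZh}). For the discrepancy $D_j$, Luo--Sarnak~\cite{LuSa} conjectured that
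\begin{equation}\label{conjecture}
D_j\ll_\eps t_j^{-1/2+\eps},
\end{equation}
a rate that has been accessible only through the generalized Lindel\"of hypothesis (cf.\ \cite{Wa,Yo}). They proved in \cite[Th.~1.2]{LuSa} that $\Delta_j(\psi)$ decays at this rate in square mean when $\psi$ is a fixed smooth function. This result was later refined to an asymptotic formula by Zhao~\cite{Zh} and Sarnak--Zhao~\cite{SaZh}, and extended to short spectral intervals by Jung~\cite{Jun} and Wang--Wang--Zhu~\cite{WaWaZh}. In the discrepancy, however, the test function is discontinuous and varies with $j$. Here Luo--Sarnak~\cite[Th.~1.5]{LuSa} obtained
\begin{equation}\label{luosarnak}
\sum_{t_j\leq T}D_j^2\ll_\eps T^{40/21+\eps},
\end{equation}
which corresponds to the exponent $1/21$ in place of $1/2$ in \eqref{conjecture}. We establish the conjectured exponent in square mean.

\begin{theorem}\label{thm1} For $T>2$ and $\eps>0$,
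\[\sum_{t_j\leq T}D_j^2\ll_\eps T^{1+\eps}.\]
The exponent is optimal: the left hand side is $T^{1+o(1)}$ as $T\to\infty$.
\end{theorem}

In particular, \eqref{conjecture} holds for a set of forms of density one. For individual forms it remains open. We know of no earlier improvement of \eqref{luosarnak}, although zero density estimates yield a very small power saving for $D_j$ with far fewer exceptions, see Humphries--Thorner~\cite{HuTh}.

Theorem~\ref{thm1} implies that almost all forms equidistribute in all balls of radius at least $t_j^{-1/4+\eps}$. One can go further by taking the length of the boundary into account, and then the shape of the set becomes irrelevant. The perimeter $\Per(\Omega)$ of a measurable set $\Omega\subset X$ is the infimum of $\liminf\int_X|\nabla\psi_n|\,d\mu$ over the sequences of smooth functions $\psi_n:X\to[0,1]$ that tend to $1_\Omega$ in $L^1(X)$. If $\partial\Omega$ is piecewise smooth, then $\Per(\Omega)$ does not exceed its hyperbolic length.

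\begin{theorem}\label{thm2} For $T>2$ and $\eps>0$,
\[\sum_{t_j\leq T}\ \sup_{0<\Per(\Omega)<\infty}\frac{|\Delta_j(1_\Omega)|^2}{\Per(\Omega)}\ll_\eps T^{1+\eps}.\]
Consequently, for $0<\delta<1/3$, all but $O_\delta(T^{2-\delta})$ forms with $t_j\leq T$ satisfy
\[\frac1{\mu(B)}\int_B|u_j|^2\,d\mu=\frac3\pi+O\bigl(t_j^{-\delta/2}\bigr)\]
simultaneously for all injective geodesic balls $B$ of radius at least $t_j^{-1/3+\delta}$.
\end{theorem}

\begin{remark} The exponent $1/3$ is the one that Young~\cite[Prop.~1.5]{Yo} obtained for every form under the generalized Lindel\"of hypothesis. The supremum in Theorem~\ref{thm2} is $\gg 1/t_j$ for every large $t_j$, as the set $\Omega=\{y>t_j\}$ shows (cf.\ \eqref{tails} below).
\end{remark}

We now outline the argument. In Section~\ref{section2}, we pass to shifted convolution sums of Hecke eigenvalues and linearize them by the Hecke relations, as in \cite{LuSa}. We can afford no loss in the shift or in the frequency of the test function. We therefore apply a Hankel transform in $y$, which turns the products of Bessel functions into elementary functions. In Section~\ref{section3}, we prove Theorem~\ref{thm3}, a mean value estimate in which the Hankel variable and the spectrum both provide cancellation. In Section~\ref{section4}, we convert this into Theorem~\ref{thm4}, a bound valid for all test functions at once. Section~\ref{section5} derives Theorems~\ref{thm1} and \ref{thm2}. The Fourier expansion has also been used with large shifts in the related fourth moment problem, by Ki~\cite{Ki} and in the recent preprint \cite{FM}. The latter likewise cuts shifted sums into blocks and averages them over the spectrum.

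\section{Reduction to shifted convolution sums}\label{section2}

Throughout, $T>2$, and $t_j\sim T$ stands for $T/2<t_j\leq T$. Implied constants may depend on $\eps$, whose value may change from line to line. Unless we say otherwise, $\|\cdot\|$ is the $L^2$-norm with respect to $\mu$, and $\nabla$ is the hyperbolic gradient.

Each $u_j$ is even or odd, and it expands as
\[u_j(x+iy)=\rho_j(1)\sqrt y\sum_{n\neq0}\lambda_j(n)K_{it_j}(2\pi|n|y)e(nx).\]
The numbers $\lambda_j(n)$ are real, and $\lambda_j(-n)=\pm\lambda_j(n)$ with a sign depending only on $j$. For $m,n\geq1$ we have
\begin{equation}\label{hecke}
\lambda_j(m)\lambda_j(n)=\sum_{d\mid(m,n)}\lambda_j\left(\frac{mn}{d^2}\right).
\end{equation}
By \cite[Th.~8.3]{Iw} and \cite[Th.~0.2]{HoLo},
\begin{equation}\label{weights}
t_j^{-\eps}\ll\alpha_j:=\frac{|\rho_j(1)|^2}{\cosh(\pi t_j)}\ll t_j^\eps.
\end{equation}
For $t_j\sim T$, let $v_j$ be the part of the Fourier series with $|n|\leq T$. Since $\lambda_j(n)\ll|n|$ and $|K_{it}(x)|\leq K_0(x)\ll e^{-x}$ for $x\geq1$, a term with $|n|y\geq T/2$ is $O(T\sqrt y\,|n|e^{-\pi|n|y})$. Hence
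\begin{equation}\label{tails}
u_j-v_j\ll e^{-T}\quad\text{for }y\geq1/2,\qquad u_j\ll e^{-T}\quad\text{for }y\geq T,\qquad\|u_j\|_\infty\ll T.
\end{equation}
In the last bound we also used that $|u_j(z)|^2\ll T^2+Ty$ on the standard fundamental domain \cite[Prop.~7.2]{Iw}.

Our arithmetic input is the spectral large sieve in short intervals, due to Jutila~\cite[Th.~1.1]{Jut}. In view of \eqref{weights}, it can be stated as follows. If $G,M\geq1$ and $J\subset[T/2,T]$ is an interval of length at most $G$, then for all $a_m\in\CC$,
\begin{equation}\label{largesieve}
\sum_{t_j\in J}\Biggl|\sum_{m\leq M}a_m\lambda_j(m)\Biggr|^2\ll(TM)^\eps(TG+M)\sum_{m\leq M}|a_m|^2.
\end{equation}
We parametrize pairs of nonzero integers $n,n'$ by $h:=n-n'$ and $k:=n+n'$, and we write
\[\Lambda_j(h,k):=\lambda_j(n)\lambda_j(n').\]
This is an even function of $h$ and of $k$. Let $h\geq1$ and $1\leq M\leq4T^2$. We call a set $\cK$ of nonnegative integers \emph{$(h,M)$-admissible} if $k-h$ is even and of constant sign on $\cK$, and $M\leq|k^2-h^2|\leq2M$ for all $k\in\cK$. For such a set, \eqref{hecke} gives
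\[\Lambda_j(h,k)=\pm\sum_{d\mid(n,n')}\lambda_j\left(\frac{|k^2-h^2|}{4d^2}\right),\]
with a sign independent of $k\in\cK$. Each $d$ divides $h\leq2M$, and for fixed $d$ the argument on the right determines $k$. Thus the Cauchy--Schwarz inequality in $d$ and \eqref{largesieve} yield
\begin{equation}\label{shiftedsieve}
\sum_{t_j\in J}\Biggl|\sum_{k\in\cK}c_k\Lambda_j(h,k)\Biggr|^2\ll T^\eps(TG+M)\sum_{k\in\cK}|c_k|^2.
\end{equation}

Let $\cT$ be the set of smooth functions $\varphi$ on the cylinder $\Gamma_\infty\bs\cH$ that are supported in a strip $Y\leq y\leq4Y$ for some $Y\geq1/2$, and satisfy $\|\varphi\|\,\|\nabla\varphi\|\leq1$. Hardy's inequality gives $\|\varphi\|\leq2\|\nabla\varphi\|$, so that $\|\varphi\|\ll1$. For functions on the cylinder, we define $\Delta_j$ by integrating over the cylinder instead of $X$. For $\varphi\in\cT$ and $h\in\ZZ$, we set
\[\varphi_h(y):=\int_0^1\varphi(x+iy)e(hx)\,dx,\qquad F_h(r):=2\pi\int_0^\infty\varphi_h(y)J_0(2\pi ry)\,\frac{dy}y.\]
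Thus $F_h(|\cdot|)$ is the Fourier transform of the radial function $w\mapsto\varphi_h(|w|)/|w|^2$ on $\RR^2$. We claim that
\begin{equation}\label{norm}
\sum_{h\in\ZZ}\int_0^\infty\bigl(|F_h(r)|^2+|F_h'(r)|^2\bigr)(|h|+r)\,r\,dr\ll1.
\end{equation}
To see this, let $g(x,w)$ be $\varphi(x+i|w|)/|w|^2$ multiplied by one of $1$, $w_1$, $w_2$. This is a function on $(\RR/\ZZ)\times\RR^2$. It is $O(|\varphi|/Y)$, its Euclidean gradient is $O((|\varphi|+|\nabla\varphi|)/Y^2)$, and the Lebesgue measure projects to $2\pi y^3d\mu$. So the Euclidean $L^2$-norms of $g$ and of its gradient are $O(Y^{1/2}\|\varphi\|)$ and $O(Y^{-1/2}\|\nabla\varphi\|)$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[\sum_{h\in\ZZ}\int_{\RR^2}|\hat g(h,\xi)|^2(|h|+|\xi|)\,d\xi\ll\|\varphi\|\,\|\nabla\varphi\|\leq1.\]
Adding up the three choices of $g$, we get \eqref{norm}.

The Hankel transform of a product of two $K$-Bessel functions is elementary. For $a,b,c,t>0$, the case $\nu=0$ of \cite[6.578.10]{GrRy} reads
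\begin{equation}\label{macdonald}
\int_0^\infty K_{it}(ay)K_{it}(by)J_0(cy)\,y\,dy=\frac{\pi\sin(t\theta)}{2ab\sinh(\pi t)\sinh\theta},\qquad\cosh\theta=\frac{a^2+b^2+c^2}{2ab}.
\end{equation}
We apply it with $(a,b,c)=2\pi(|n|,|n'|,r)$. Writing $A_k:=\sqrt{k^2+r^2}$, we have $2|nn'|\sinh\theta=A_hA_k$, and $\theta$ becomes
\begin{equation}\label{theta}
\theta_{h,k}(r):=\log\frac{(A_h+A_k)^2}{|k^2-h^2|},\qquad\text{with}\qquad
\frac{\partial\theta_{h,k}}{\partial r}=\frac{2r}{A_hA_k},\qquad
\frac{\partial\theta_{h,k}}{\partial k}=-\frac{2kA_h}{(k^2-h^2)A_k}.
\end{equation}
Parseval's identity on $\RR^2$ therefore shows that
\[\int_0^\infty\varphi_h(y)K_{it}(2\pi|n|y)K_{it}(2\pi|n'|y)\,\frac{dy}y
=-\frac1{4t\sinh(\pi t)}\int_0^\infty F_h(r)\,\frac d{dr}\cos\bigl(t\theta_{h,k}(r)\bigr)\,dr.\]
Now we split $\varphi$ into $\varphi_0$ and $\varphi-\varphi_0$. In the second part we replace $u_j$ by $v_j$, using \eqref{tails}. This gives, uniformly for $\varphi\in\cT$ and $t_j\sim T$,
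\begin{equation}\label{identity}
\Delta_j(\varphi)=\Delta_j(\varphi_0)-\frac{\alpha_j\coth(\pi t_j)}{4t_j}\sum_{h\neq0}\sum_k\Lambda_j(h,k)\int_0^\infty F_h(r)\,\frac d{dr}\cos\bigl(t_j\theta_{h,k}(r)\bigr)\,dr+O\left(\frac1T\right),
\end{equation}
where $(h,k)$ runs through the pairs that correspond to $0<|n|,|n'|\leq T$.

\section{Shifted convolution sums in square mean}\label{section3}

The large sieve does not apply directly to the $k$-sum in \eqref{identity}, because the phases depend on $t_j$. The integration over $r$ allows us to remove this dependence.

\begin{theorem}\label{thm3} Let $h\geq1$ be an integer, and let $K\geq1$, $1\leq M\leq4T^2$, $R>0$. Let $\cK\subset[K,2K)$ be $(h,M)$-admissible, and let $w_k:[R,4R]\to\CC$ be smooth functions with $|w_k|+R|w_k'|\leq1$. Then, with $Q:=(h+R)(K+R)$,
\begin{equation}\label{meanvalue}
\sum_{t_j\sim T}\frac1R\int_R^{4R}\Biggl|\sum_{k\in\cK}w_k(r)\Lambda_j(h,k)e^{it_j\theta_{h,k}(r)}\Biggr|^2dr\ll T^\eps K\left(T^2+\frac{Q^2}{R^2}\right).
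\end{equation}
\end{theorem}

By complex conjugation, the same bound holds with a cosine or a sine in place of the exponential.

We combine the two averages in the manner of Balog--Bir\'o--Harcos--Maga~\cite[\S3]{BaBiHaMa}. The continuous average is carried out first. It produces a Hilbert-type kernel, which costs only a logarithm, and a spectral second moment bound is then applied to the diagonal terms. We may assume that $\cK$ is nonempty, so that $K\leq8T^2$. We abbreviate $\theta_k:=\theta_{h,k}$, and we put
\[H:=\frac{(h+R)(K+R)^3}{TR^2K}.\]
Let $k<\ell$ be elements of $\cK$, and let $R\leq r\leq4R$. By \eqref{theta},
\begin{equation}\label{spacing}
\theta_k'-\theta_\ell'=\frac{2r(\ell^2-k^2)}{A_hA_kA_\ell(A_k+A_\ell)}\asymp\frac{\ell-k}{TRH},\qquad
\theta_k''-\theta_\ell''\ll\frac{\theta_k'-\theta_\ell'}R.
\end{equation}
The second bound holds because each factor of the fraction has logarithmic derivative $O(1/R)$.

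We cut $\cK$ into the blocks $\cK_b:=\cK\cap[bH,(b+1)H)$ with $b\in\ZZ$. At most $O(K)$ blocks are nonempty, and in each of these we pick an element $k_b$. For $k\in\cK_b$ let $\delta_k:=\theta_k-\theta_{k_b}$. The $k$-sum in \eqref{meanvalue} equals
\[\sum_be^{it_j\theta_{k_b}(r)}Z_{j,b}(r),\qquad\text{where}\qquad Z_{j,b}(r):=\sum_{k\in\cK_b}w_k(r)\Lambda_j(h,k)e^{it_j\delta_k(r)}.\]
Define $z_{j,b}\geq0$ by
\[z_{j,b}^2:=\frac1R\int_R^{4R}\bigl(|Z_{j,b}(r)|^2+R^2|Z_{j,b}'(r)|^2\bigr)\,dr,\]
so that $Z_{j,b}\ll z_{j,b}$ on $[R,4R]$. Then
\[\frac1R\int_R^{4R}e^{it_j(\theta_{k_b}-\theta_{k_c})}Z_{j,b}\overline{Z_{j,c}}\,dr\ll\frac{z_{j,b}z_{j,c}}{1+|b-c|}.\]
Indeed, this is trivial for $|b-c|\leq1$. Otherwise $|k_b-k_c|\gg|b-c|H$, and it follows from \eqref{spacing} by one integration by parts. Consequently,
\begin{equation}\label{blocks}
\frac1R\int_R^{4R}\Biggl|\sum_be^{it_j\theta_{k_b}}Z_{j,b}\Biggr|^2dr\ll\sum_{b,c}\frac{z_{j,b}^2+z_{j,c}^2}{1+|b-c|}\ll\log(2K)\sum_bz_{j,b}^2.
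\end{equation}

Within a block, the dependence on $t_j$ is mild. We have $\delta_k'\ll1/(TR)$ by \eqref{spacing}. We also have $\delta_k\ll1$, since $A_h+A_k$ and $|k^2-h^2|$ vary by bounded factors on $\cK$. Moreover, every real $\kappa$ between $k$ and $k_b$ satisfies $|\kappa^2-h^2|\geq M$, so the last formula in \eqref{theta} gives
\[\delta_k\ll H\,\frac{K(h+R)}{M(K+R)}=\frac{Q^2}{TR^2M}.\]
Altogether,
\[|\delta_k|+R|\delta_k'|\ll\frac1G,\qquad\text{where}\qquad G:=\min\left(T,\max\left(1,\frac{TR^2M}{Q^2}\right)\right).\]
Fix $r\in[R,4R]$. Both $Z_{j,b}(r)$ and $RZ_{j,b}'(r)$ have the form $\sum_{k\in\cK_b}c_k(t_j)\Lambda_j(h,k)$, with $c_k(t)$ equal to $w_ke^{it\delta_k}$ and $R(w_k'+it\delta_k'w_k)e^{it\delta_k}$, respectively. In both cases,
\[|c_k(t)|+G|c_k'(t)|\ll1,\qquad T/2\leq t\leq T.\]
We divide $(T/2,T]$ into $O(T/G)$ intervals $J$ of length at most $G$. If $t_j\in J$, and $t_J$ is the right endpoint of $J$, then
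\[\Biggl|\sum_{k\in\cK_b}c_k(t_j)\Lambda_j(h,k)\Biggr|^2\leq2\Biggl|\sum_{k\in\cK_b}c_k(t_J)\Lambda_j(h,k)\Biggr|^2+2G\int_J\Biggl|\sum_{k\in\cK_b}c_k'(t)\Lambda_j(h,k)\Biggr|^2dt.\]
The coefficients on the right do not depend on $t_j\in J$, so \eqref{shiftedsieve} is applicable. Summing over $J$ and integrating over $r$, we find that
\[\sum_{t_j\sim T}z_{j,b}^2\ll T^\eps\,\frac TG\,(TG+M)\,\#\cK_b\ll T^\eps\left(T^2+\frac{Q^2}{R^2}\right)\#\cK_b.\]
Here we used $TM/G\leq M+Q^2/R^2$ and $M\leq4T^2$. Together with \eqref{blocks}, this establishes Theorem~\ref{thm3}.

\section{Smooth test functions in square mean}\label{section4}

Let $V_j$ be the least constant such that
\begin{equation}\label{Vdef}
|\Delta_j(\psi)|^2\leq V_j\,\|\psi\|\,\|\nabla\psi\|
\end{equation}
holds for all $\psi$ in the Sobolev space $H^1(X)$.

\begin{theorem}\label{thm4} For $T>2$ and $\eps>0$,
\[\sum_{t_j\leq T}V_j\ll_\eps T^{1+\eps}.\]
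\end{theorem}

\begin{remark} Applying \eqref{Vdef} to Lipschitz functions of mean zero, we see that the $1$-Wasserstein distance between $|u_j|^2d\mu$ and $(3/\pi)\,d\mu$ is $O(V_j^{1/2})$. Hence it is $O(t_j^{-1/2+\eps})$ in square mean. Humphries~\cite[Th.~1.22]{Hu} estimated this distance for individual forms under the generalized Lindel\"of hypothesis.
\end{remark}

We first show that Theorem~\ref{thm4} follows from
\begin{equation}\label{cylinder}
\sum_{t_j\sim T}\sup_{\varphi\in\cT}|\Delta_j(\varphi)|^2\ll T^{1+\eps}.
\end{equation}
In \eqref{Vdef} it suffices to consider smooth $\psi$ of mean zero. For these $\|\psi\|\leq2\|\nabla\psi\|$, because the nonzero Laplace spectrum of $X$ lies in $[1/4,\infty)$. Fix a smooth function $\eta:(0,\infty)\to[0,1]$ that vanishes for $y\leq1/2$ and equals $1$ for $y\geq3/4$. The function $\Theta(z):=\sum_{\gamma\in\Gamma_\infty\bs\Gamma}\eta(\Im\gamma z)$ is smooth and $\Gamma$-invariant, it is at least $1$ everywhere, and it equals $1$ for $y\geq2$. By unfolding, $\Delta_j(\psi)=\Delta_j(\varphi)$ for the function $\varphi:=\psi\,\eta(y)/\Theta$ on the cylinder.

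Fix also a smooth function $\omega\geq0$, supported in $[1,4]$, with $\sum_{i\in\ZZ}\omega(y/2^i)=1$ for $y>0$. The region $y\geq1/2$ of the cylinder covers $X$ with bounded multiplicity. Hence each piece $\varphi\,\omega(y/2^i)$ has norm $O(\|\psi\|)$, and its gradient has norm $O(\|\nabla\psi\|)$. There are $O(\log T)$ nonzero pieces with $2^i\leq T$. The sum of the others is supported in the region $y\geq T$ of measure $1/T$, so it contributes $O(T^{-1/2}\|\psi\|)$ by \eqref{tails}. Thus
\[V_j\ll(\log T)^2\sup_{\varphi\in\cT}|\Delta_j(\varphi)|^2+T^{-1},\qquad t_j\sim T,\]
and \eqref{cylinder} implies Theorem~\ref{thm4} by dyadic summation.

To prove \eqref{cylinder}, we begin with the double sum in \eqref{identity}. By symmetry, we may restrict it to $1\leq h\leq2T$ and $0\leq k\leq2T$. We sort the terms with $k\geq1$ into $O(\log^2T)$ classes, according to the sign of $k-h$ and the dyadic ranges $K\leq k<2K$ and $M\leq|k^2-h^2|<2M$. Here $K\leq2T$ and $M\leq4T^2$. In a given class, the values of $k$ belonging to $h$ form an $(h,M)$-admissible set $\cK(h)$. Put
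\[C_{j,h}(r):=\sum_{k\in\cK(h)}\Lambda_j(h,k)\cos\bigl(t_j\theta_{h,k}(r)\bigr).\]
By \eqref{weights}, the contribution of the class is acceptable if
\begin{equation}\label{goal}
\sum_{t_j\sim T}\sup_{\varphi\in\cT}\Biggl|\sum_{1\leq h\leq2T}\int_0^\infty F_h(r)C_{j,h}'(r)\,dr\Biggr|^2\ll T^{3+\eps}.
\end{equation}
Let $R$ run through the numbers $2^i$ with $i\in\ZZ$. We may estimate the integral localized by $\omega(r/R)$ either as it stands or after an integration by parts. The Cauchy--Schwarz inequality then gives
\[\Biggl|\int_0^\infty\omega\left(\frac rR\right)F_hC_{j,h}'\,dr\Biggr|^2\ll\frac{W_j(h,R)}{h+R}\int_R^{4R}\bigl(|F_h|^2+|F_h'|^2\bigr)(h+r)\,r\,dr,\]
where
\[W_j(h,R):=\min\left(\frac1R\int_R^{4R}|C_{j,h}'|^2\,dr,\ \frac{1+R^{-2}}R\int_R^{4R}|C_{j,h}|^2\,dr\right).\]
By \eqref{norm} and the Cauchy--Schwarz inequality in $h$ and $R$, the left hand side of \eqref{goal} is
\begin{equation}\label{Wsum}
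\ll\sum_{1\leq h\leq2T}\sum_R\frac1{h+R}\sum_{t_j\sim T}W_j(h,R).
\end{equation}
The test function no longer appears here.

Let $\beta:=TR/Q$ with $Q$ as in Theorem~\ref{thm3}, and note that $K\beta\leq TR$. We apply Theorem~\ref{thm3} once with $w_k=1$, and once with $w_k$ a small constant multiple of $Q\theta_{h,k}'/R$. This yields
\[\sum_{t_j\sim T}\frac1R\int_R^{4R}|C_{j,h}|^2\,dr\ll T^{2+\eps}K(1+\beta^{-2}),\qquad
\sum_{t_j\sim T}\frac1R\int_R^{4R}|C_{j,h}'|^2\,dr\ll T^{2+\eps}K(1+\beta^2).\]
We use the second estimate when $\beta\leq1$, and both of them when $\beta>1$. In either case,
\[\sum_{t_j\sim T}W_j(h,R)\ll T^{2+\eps}K\bigl(1+\min(\beta^2,R^{-2})\bigr)\leq T^{2+\eps}\left(K+\frac{K\beta}R\right)\ll T^{3+\eps}.\]
For very small $R$ we argue trivially. The case of a single $k$ in \eqref{shiftedsieve} is
\begin{equation}\label{single}
\sum_{t_j\sim T}\Lambda_j(h,k)^2\ll T^{2+\eps}.
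\end{equation}
As $C_{j,h}'\ll\beta\sum_k|\Lambda_j(h,k)|$ on $[R,4R]$, the $j$-sum in \eqref{Wsum} is also $\ll T^{2+\eps}K^2\beta^2\leq T^{4+\eps}R^2$. Therefore \eqref{Wsum} is
\[\ll T^{3+\eps}\sum_{1\leq h\leq2T}\sum_R\frac{\min(1,TR^2)}{h+R}\ll T^{3+\eps}\sum_{1\leq h\leq2T}\frac{\log T}h,\]
which proves \eqref{goal}.

For $k=0$, the shift $h$ is even and $\theta_{h,0}(r)=2\arsinh(r/h)\leq2r$. Integrating by parts,
\[\int_0^\infty F_h\,\frac d{dr}\cos(t_j\theta_{h,0})\,dr=\int_0^\infty F_h'\bigl(1-\cos(t_j\theta_{h,0})\bigr)\,dr\ll\int_0^\infty|F_h'(r)|\min(1,Tr)\,dr.\]
By \eqref{norm} and \eqref{single}, the analogue of the left hand side of \eqref{goal} for these terms is
\[\ll\sum_{t_j\sim T}\sum_{\substack{1\leq h\leq2T\\h\text{ even}}}\Lambda_j(h,0)^2\int_0^\infty\frac{\min(1,Tr)^2}{(h+r)\,r}\,dr\ll T^{2+\eps},\]
which is more than enough.

It remains to treat $\Delta_j(\varphi_0)$, for which we use the Rankin--Selberg integral
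\[I_j(s):=\int_XE(z,s)|u_j(z)|^2\,d\mu=|\rho_j(1)|^2\,\frac{\zeta(s)L(s,\sym^2u_j)}{\zeta(2s)}\cdot\frac{\Gamma(s/2)^2\,\Gamma(s/2+it_j)\,\Gamma(s/2-it_j)}{4\pi^s\,\Gamma(s)}.\]
Its only pole in $\Re s\geq1/2$ is at $s=1$, with residue $3/\pi$. Put $\tilde\varphi(s):=\int_0^\infty\varphi_0(y)y^{-s-1}dy$. Mellin inversion and a contour shift give
\[\Delta_j(\varphi_0)=\frac1{2\pi i}\int_{(1/2)}\tilde\varphi(s)I_j(s)\,ds.\]
On the line $\Re s=1/2$, the functions $\tilde\varphi(s)$ and $s\tilde\varphi(s)$ have $L^2$-norms $O(\|\varphi\|)$ and $O(\|\nabla\varphi\|)$, by Plancherel's theorem. So $|s|\,|\tilde\varphi(s)|^2$ has integral $O(1)$, and
\begin{equation}\label{zeromode}
\sup_{\varphi\in\cT}|\Delta_j(\varphi_0)|^2\ll\int_\RR\frac{|I_j(1/2+i\tau)|^2}{1+|\tau|}\,d\tau.
\end{equation}
Write $s=1/2+i\tau$ and $U_j:=1+\bigl||\tau|-2t_j\bigr|$. By Stirling's formula, \eqref{weights} and the classical lower bound for $\zeta(2s)$,
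\begin{equation}\label{stirling}
|I_j(s)|^2\ll(T+|\tau|)^\eps\,\frac{|\zeta(s)L(s,\sym^2u_j)|^2}{(1+|\tau|)(TU_j)^{1/2}}\,e^{-\pi\max(0,|\tau|-2t_j)}.
\end{equation}
The range $|\tau|>3T$ is thus negligible by the convexity bound. Fix $|\tau|\leq3T$, and consider the forms with $t_j\sim T$ and $U\leq U_j<2U$, where $1\leq U\ll T$. For them, the analytic conductor of $L(s,\sym^2u_j)$ has size $q:=(1+|\tau|)TU$. We have $q\gg T^2$, because $|\tau|\leq T/2$ forces $U_j\geq T/2$. The approximate functional equation \cite[Th.~5.3, Prop.~5.4]{IwKo}, with its weight function written as a Mellin integral, shows that
\[|L(s,\sym^2u_j)|^2\ll1+T^{O(\eps)}\int_\RR e^{-|v|}\Biggl|\sum_{d^2n\leq q^{1/2}T^\eps}\frac{\lambda_j(n^2)}{(d^2n)^{s+\eps+iv}}\Biggr|^2dv.\]
By \eqref{largesieve} with $G=T$ and $M=qT^{2\eps}$, the sum of $|L(s,\sym^2u_j)|^2$ over these forms is $O(T^\eps q)$. We insert this into \eqref{stirling} and sum over dyadic $U$, obtaining
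\[\sum_{t_j\sim T}|I_j(s)|^2\ll T^{1+\eps}|\zeta(s)|^2,\qquad|\tau|\leq3T.\]
The mean square bound for $\zeta(s)$ now shows that the sum of \eqref{zeromode} over $t_j\sim T$ is $O(T^{1+\eps})$. This accounts for all of \eqref{identity}, so \eqref{cylinder} and Theorem~\ref{thm4} follow.

\section{Discrepancies in square mean}\label{section5}

We prove Theorem~\ref{thm2} first, and then Theorem~\ref{thm1}. For $0<\sigma\leq1$, let $S_\sigma$ be the operator that averages a $\Gamma$-invariant function over the balls of radius $\sigma$ in $\cH$. It is self-adjoint on $L^2(X)$, and it fixes the constants. On the Laplace spectrum $1/4+\tau^2$ it acts by its Selberg transform (cf.\ \cite[\S1.8]{Iw})
\[m_\sigma(\tau)=\frac{\int_{-\sigma}^\sigma(\cosh\sigma-\cosh v)^{1/2}\cos(\tau v)\,dv}{\int_{-\sigma}^\sigma(\cosh\sigma-\cosh v)^{1/2}\cosh(v/2)\,dv}.\]
For real $\tau$, this formula and an integration by parts show that
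\begin{equation}\label{multiplier}
|m_\sigma(\tau)|\leq m_\sigma(0)<1,\qquad m_\sigma(\tau)\ll\frac1{1+\sigma|\tau|},\qquad\lim_{\sigma\to0}m_\sigma(\tau)=1.
\end{equation}

Let $\psi:X\to[0,1]$ be smooth, with $P:=\int_X|\nabla\psi|\,d\mu$ finite. The difference of the values of $\psi$ at two points is at most the integral of $|\nabla\psi|$ along the geodesic between them. Since the geodesic flow preserves the Liouville measure, we get
\begin{equation}\label{variation}
\langle\psi-S_\sigma\psi,\psi\rangle\leq\int_X|\psi-S_\sigma\psi|\,d\mu\leq\sigma P.
\end{equation}
For $U\geq1$, let $\psi_U$ be the projection of $\psi$ to the Laplace spectrum in $[U^2/4,\infty)$. In particular, $\psi-\psi_1$ is constant. Take $\sigma=\min(1,c/U)$ with a large absolute constant $c$. By \eqref{multiplier}, $1-m_\sigma(\tau)$ is nonnegative everywhere, and it is $\gg1$ on the spectrum of $\psi_U$. Hence \eqref{variation} gives $\|\psi_U\|^2\ll P/U$. The function $\psi_U-\psi_{2U}$ lies in $H^1(X)$, and its gradient has norm at most $U\|\psi_U\|$. By \eqref{Vdef} and \eqref{tails},
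\[\Delta_j(\psi_U-\psi_{2U})\ll(V_jP)^{1/2},\qquad\Delta_j(\psi_U)\ll t_j(P/U)^{1/2}.\]
We use the first bound for the powers of two $U<t_j^4$, and the second bound for the next power of two. It follows that
\[|\Delta_j(\psi)|^2\ll\bigl(V_j\log^2t_j+t_j^{-2}\bigr)P.\]
As $\Delta_j$ is continuous on $L^1(X)$, the same bound holds for $\psi=1_\Omega$ with $P=\Per(\Omega)$. The first assertion of Theorem~\ref{thm2} now follows from Theorem~\ref{thm4}.

By this assertion and Chebyshev's inequality on dyadic ranges, all but $O_\delta(T^{2-\delta})$ forms with $t_j\leq T$ satisfy
\[|\Delta_j(1_\Omega)|\leq t_j^{-1/2+\delta}\Per(\Omega)^{1/2}\]
for every $\Omega$ of finite perimeter. An injective ball has area at most $\pi/3$, so its radius $\sigma$ is bounded. Its perimeter is $O(\sigma)$, and its area is $\asymp\sigma^2$. The mean of $|u_j|^2$ over the ball is therefore $3/\pi+O(t_j^{-1/2+\delta}\sigma^{-3/2})$. This gives the second assertion of Theorem~\ref{thm2}.

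The upper bound in Theorem~\ref{thm1} is contained in Theorem~\ref{thm2}, since injective balls have bounded perimeter. For the lower bound, fix an even Hecke--Maass cusp form $f$ with $L(1/2,f)\neq0$. Such forms exist by the asymptotic formula for the second moment of the central values \cite[Ch.~3]{Mo}. By the quantum variance theorem of Zhao~\cite{Zh} and Sarnak--Zhao~\cite[Th.~2, Cor.~1]{SaZh},
\begin{equation}\label{variance}
\sum_{t_j\leq T}|\Delta_j(f)|^2=(c_f+o(1))\,T,
\end{equation}
where $c_f$ is a positive multiple of $L(1/2,f)$. Hence $c_f>0$.

Let $\sigma$ be small. Write $f=f_1+f_2$, where $f_1$ is the restriction of $f$ to the centers of injective balls of radius $\sigma$. The support of $f_2$ consists of points within $O(\sigma)$ of the two elliptic points, and of points of height $y\gg1/\sigma$. So $\|f_2\|\ll\sigma$, and \eqref{multiplier} gives $\|S_\sigma f_2\|\ll\sigma$ and $\|\nabla S_\sigma f_2\|\ll1$. On the other hand, the self-adjointness of $S_\sigma$ shows that
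\[\Delta_j(S_\sigma f_1)=\int_Xf_1\cdot S_\sigma\left(|u_j|^2-\frac3\pi\right)d\mu\ll\sigma^{-2}D_j.\]
Finally, $f$ is an eigenfunction of $S_\sigma$, with eigenvalue at least $1/2$ by \eqref{multiplier}. Using \eqref{Vdef} for $S_\sigma f_2$, we conclude that
\[|\Delta_j(f)|^2\ll\sigma^{-4}D_j^2+\sigma V_j.\]
We choose $\sigma:=T^{-\delta}$ with a fixed $\delta>0$, and we sum over $t_j\leq T$. The last term contributes $o(T)$ by Theorem~\ref{thm4}. Thus \eqref{variance} forces $\sum_{t_j\leq T}D_j^2\gg T^{1-4\delta}$ for large $T$. Since $\delta$ is arbitrary, Theorem~\ref{thm1} is proved.

\end{document}
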